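# Cosmohedra whose faces are orthogonal products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ardila-Mantilla, Arkani-Hamed, Figueiredo and Vazão proved that the Matryoshkas of a polygon index the faces of a polytope, the cosmohedron. The faces of their polytope factor combinatorially but not geometrically, and they asked for a realization that factors geometrically. We construct one in every dimension. Each face is an orthogonal product of bracket associahedra and smaller cosmohedra from the same construction, and the polytope can be given full dihedral symmetry. The construction extends to all nestohedra, and the theorem on the face lattice extends to all simple polytopes. We also determine all polytopes with the original normal fan, and the optimal constant in the original theorem.

## 1. Introduction

Let $P$ be a convex $N$-gon. A *subpolygon* is the convex hull of at least three of its vertices. We identify a subdivision both with its set of cells and with its set of diagonals. A *Matryoshka* of $P$ is either $\{P\}$, or the union of $\{P\}$ with a Matryoshka of each cell of a nontrivial subdivision. Matryoshkas are ordered by inclusion. Faces of polytopes are nonempty throughout.

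### Previous results

The cosmohedron was proposed in [AFV]. The main theorem of [AAFV] states that its face poset is anti-isomorphic to the poset of Matryoshkas. Consequently, the facet of a subdivision $S$ is *combinatorially* the product of the bracket associahedron of the dual tree of $S$ and the cosmohedra of the cells. Already for $N=6$, one such product of two segments is a trapezoid that is not a parallelogram. Section 6 of [AAFV] asks for a realization in which the factorization holds geometrically. Section 4 asks for the optimal constant in the bound on the chiseling depth.

Graph cosmohedra and acyclonesto-cosmohedra were introduced, with proposed realizations, in [GL, FGK]. Frost and Lotter [FL] construct the corresponding refinements of nested set fans. Backman and Castillo [BC] view the cosmohedron as a deformation of an omnitruncated associahedron and express it as a signed Minkowski sum. Earlier relatives are the permutoassociahedra [Ka, RZ] and permutonestohedra [Ga]. To my knowledge, both questions above have remained open.

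### The new realization

Inscribe $P$ in the unit circle, with vertices $p_i=(\cos\theta_i,\sin\theta_i)$, where $0<\theta_1<\dots<\theta_N<2\pi$. For a subpolygon $Q$, write $|Q|$ for its area and $\#Q$ for its number of vertices. Let $E_Q$ be the space of affine dependencies of its vertices:
$$E_Q=\Big\{x\in\mathbb R^N:\ x_i=0\text{ if }p_i\notin Q,\ \ \sum x_i=0,\ \ \sum x_ip_i=0\Big\}.$$
On $E_P$ put
$$\langle x,y\rangle=-\tfrac12\sum_{i,j}x_iy_j\sin|\theta_i-\theta_j|.\tag{1}$$

For a side $ij$ of $Q$, traversed counterclockwise, let $2\gamma_{ij}\in(0,2\pi)$ be the length of the counterclockwise arc from $p_i$ to $p_j$. Summing over the sides of $Q$, set
$$m(Q)=\sum\tan\gamma_{ij},\qquad \omega_Q=\frac1{m(Q)}\sum\tan\gamma_{ij}\,\frac{e_i+e_j}2 .$$
If a side $ij$ is a diameter, set $\omega_Q=(e_i+e_j)/2$ instead. These are the mean value coordinates of the centre of the circle. For a subdivision $S$ of $P$, let
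$$c_S=\sum_{Q\in S}|Q|\,\omega_Q-|P|\,\omega_P.$$
Finally, let $\beta(Q)=K^{\#Q-3}$ if $\#Q\ge4$, and $\beta(Q)=0$ for triangles. Define
$$\operatorname{Cos}(P)=\Big\{x\in E_P:\ \langle x,c_S\rangle\le\beta(P)-\sum_{Q\in S}\beta(Q)\ \text{ for all }S\Big\}.$$
The same formulas, with the same $K$, define $\operatorname{Cos}(Q)\subset E_Q$ for each subpolygon $Q$.

**Theorem A.** *The form (1) is positive definite on $E_P$. For every $K$ larger than an explicit constant, given in (2) below, the following hold.*

1. *$\operatorname{Cos}(P)$ is an $(N-3)$-polytope whose face poset is anti-isomorphic to the poset of Matryoshkas of $P$.*
2. *For each nontrivial subdivision $S$ of a subpolygon $Q$ there is a realization $L(Q,S)$ of the bracket associahedron of its dual tree, such that the face of every Matryoshka $\mathcal M$ equals*
$$\sum_{Q\in\mathcal M\text{ not minimal}}L(Q,S_Q)\ +\sum_{Q\in\mathcal M\text{ minimal}}\operatorname{Cos}(Q).$$
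*Here $S_Q$ consists of the maximal members of $\mathcal M$ properly contained in $Q$. The summands lie in mutually orthogonal subspaces.*
3. *Every Euclidean symmetry of $P$ acts on $\operatorname{Cos}(P)$ by an isometry. In particular, a regular polygon gives a dihedrally symmetric cosmohedron.*

In Section 2 we define Matryoshkas for any polytope whose faces carry compatible product decompositions. A *cosmohedron over* such a polytope is a polytope whose face poset is anti-isomorphic to its poset of Matryoshkas.

**Theorem B.**

1. *There is a cosmohedron with orthogonally factoring faces over every perfectly centred polytope (Theorem 3).*
2. *There is one over the nestohedron of every connected building set (Proposition 7). This includes the graph cosmohedra of connected graphs, and Kapranov's permutoassociahedron.*
3. *There is a cosmohedron over every simple polytope, for every compatible system of product decompositions (Proposition 8). No geometric factorization is asserted in this case.*

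A general theory of "$\mathcal X$ in $Y$" polytopes is announced in [AAFV] and may overlap with part 3.

**Theorem C** (stated precisely in Section 6). *Up to translation, the polytopes with the original cosmohedral fan form an explicitly described cone of dimension $2^N-N^2+1$. For $N\ge6$, none of them factors geometrically. The constant $1/24$ of [AAFV] can be replaced by $1/10$, which is optimal for $N\geq 8$.*

Thus Theorem A requires a new normal fan.

## 2. Matryoshkas of a polytope

A *factorization structure* on a $d$-polytope $A$ specifies, for each face $H$, a combinatorial decomposition $H=R_1\times\dots\times R_k$ into polytopes of positive dimension, called its *factors*. We require *heredity*: the decomposition of a face $G_1\times\dots\times G_k$ of $H$ is obtained by decomposing each $G_i$, in a way that does not depend on the other $G_j$. Faces and factors then inherit factorization structures. A face with exactly one factor is *prime*.

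A *chain of $A$* is a totally ordered set of faces that includes $A$. A *flag* is a maximal chain $F_0\subset\dots\subset F_d=A$. For each chain $\Phi$, define a set of faces $M(\Phi)$ recursively:

- $M(\{A\})=\{A\}$.
- If $A$ is prime and $\Phi\ne\{A\}$, then $M(\Phi)=\{A\}\cup M(\Phi\setminus\{A\})$. Here $\Phi\setminus\{A\}$ is regarded as a chain of its largest member.
- If $A=R_1\times\dots\times R_k$ with $k\ge2$, then $M(\Phi)=M(\Phi_1)\times\dots\times M(\Phi_k)$, where $\Phi_i$ is the projection of $\Phi$ to $R_i$.

By heredity, the last formula also holds for chains of faces of $A$. The sets $M(\Phi)$, ordered by inclusion, are the *Matryoshkas of $A$*.

For the associahedron, let the factors of the face $F_S$ be the associahedra of the non-triangular cells of $S$. The recursion is then the one that defines Matryoshkas of a polygon. The polygon Matryoshka $\mathcal M$ corresponds to
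$$\{F_S:\ \text{all cells of }S\text{ belong to }\mathcal M\}.$$
Every member of $\mathcal M$ is a cell of such an $S$, so this correspondence is an isomorphism of posets.

Two flags are *adjacent* if they differ in one face, say $F_j\ne F_j'$. They differ by a *commutation* if the facets $F_j,F_j'$ of $F_{j+1}$ come from different factors of $F_{j+1}$. This forces $j\ge1$.

**Lemma 1.** *Let $\Phi$ be a chain of $A$.*

(a) *If $F\in\Phi$, then $M(\Phi)_{\subseteq F}=M(\Phi_{\subseteq F})$, where the subscript selects the members contained in $F$.*

(b) *$M(\Phi)$ is the intersection of the sets $M(\Psi)$ over all flags $\Psi\supseteq\Phi$.*

(c) *For a flag $\Psi$, the set $M(\Psi)$ is the union of the flags reachable from $\Psi$ by commutations.*

*Proof.* We use induction on dimension. The case of a point is trivial.

Suppose $A$ is prime. Part (a) follows from the recursion and induction. So does (c), because a commutation never changes the facet of $A$ in a flag.

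For (b), note that $M(\Psi)\setminus\{A\}$ consists of faces of the facet in $\Psi$. If $\Phi=\{A\}$, all facets occur, and their intersection is empty. Otherwise let $F$ be the largest member of $\Phi'=\Phi\setminus\{A\}$. By induction the intersection in (b) is
$$\{A\}\cup\bigcap_{H}M(\Phi'\cup\{H\}),$$
where $H$ runs over the facets containing $F$. These facets intersect in $F$. By (a), the displayed set is therefore $\{A\}\cup M(\Phi')$.

Suppose $A=R_1\times\dots\times R_k$ with $k\ge2$. Part (a) holds factor by factor. The flags of $A$ are the shuffles of flags $\Psi_i$ of the $R_i$. Every tuple of flags $\Psi_i\supseteq\Phi_i$ has a shuffle containing $\Phi$, which gives (b).

By heredity, a commutation either exchanges consecutive steps in different $R_i$ or performs a commutation in one $\Psi_i$. Moves of the first kind connect all shuffles of a given tuple. Any commutation of a $\Psi_i$ can be performed once its two steps have been made consecutive. So the commutation class of $\Psi$ consists of all shuffles of members of the classes of the $\Psi_i$. This gives (c). ∎

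Now suppose we are given vectors $\rho_F\in\mathbb R^d$ such that the totally ordered sets of proper faces index the cones of a complete simplicial fan. Suppose we are also given numbers $h_F$. Put $\rho_A=0$ and $h_A=0$, and define
$$Z=\{x:\langle x,\rho_F\rangle\le h_F\text{ for all }F\}.$$
For a flag $\Psi$, let $v(\Psi)$ be the solution of $\langle v,\rho_F\rangle=h_F$ for all $F\in\Psi$. If an adjacent flag $\Psi'$ replaces $F$ by $F'$, the *defect* of the pair is
$$h_{F'}-\langle v(\Psi),\rho_{F'}\rangle=\langle v(\Psi')-v(\Psi),\rho_{F'}\rangle.$$
It vanishes exactly when $v(\Psi)=v(\Psi')$.

**Lemma 2.** *Suppose the defect is zero for commutations and positive for all other adjacent pairs. Then $Z$ is a $d$-polytope, and its faces are the sets*
$$Z_\Phi=\operatorname{conv}\{v(\Psi):\Psi\supseteq\Phi\}.$$
*The inequality indexed by $F$ is tight on all of $Z_\Phi$ if and only if $F\in M(\Phi)$. Hence $Z$ is a cosmohedron over $A$.*

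*Proof.* Let $h$ be the continuous function that equals $\langle v(\Psi),\cdot\rangle$ on the chamber of $\Psi$. It is convex across every wall, and hence convex. It is therefore the support function of $Z=\operatorname{conv}\{v(\Psi)\}$.

If $w$ lies in the relative interior of the cone of $\Phi$, the chambers containing $w$ are those of the flags $\Psi\supseteq\Phi$. They cover a neighbourhood of $w$. So the face maximizing $w$, which is the subdifferential of $h$ at $w$, is $Z_\Phi$.

The normal cone of a vertex $v(\Psi)$ is the union of the chambers $\Psi'$ with $v(\Psi')=v(\Psi)$. It is convex, so these chambers are connected through walls of defect zero. They therefore form the commutation class of $\Psi$. By Lemma 1(c), the normal cone contains $\rho_F$ exactly when $F\in M(\Psi)$.

Lemma 1(b) now gives the tight set of $Z_\Phi$. Taking $\Phi=\{A\}$ shows that $Z$ is full-dimensional. Finally, inclusion of faces is reverse inclusion of tight sets. ∎

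## 3. Perfectly centred polytopes

Let $A$ be a full-dimensional polytope in a Euclidean space. For a face $F$, let $E_F$ be its direction space and $c_F$ the orthogonal projection of $0$ onto its affine hull. The polytope is *perfectly centred* if $c_F\in\operatorname{relint}F$ for every face $F$, including $A$; see [Do]. Fukuda and Weibel [FW] showed that for such polytopes the faces of $A+A^\circ$ are products. That result suggested using this notion here.

Group the facet normals of $F-c_F\subset E_F$ into the connected components of the relation "not orthogonal". The components span mutually orthogonal subspaces. They give the unique finest decomposition of $F-c_F$ as an orthogonal product. These decompositions form a factorization structure, which we use throughout this section.

Assume $A$ is perfectly centred. Then so are all $F-c_F$ and their factors. Put
$$K(A)=\max\Big(2,\ \max_{G\subset F\subset H}\frac{\|c_G-c_H\|^2}{\|c_G-c_F\|^2}\Big),\tag{2}$$
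where $G,F,H$ are faces of consecutive dimensions. Passing to a face or a factor does not increase this number. Fix $K>K(A)$ and define
$$b(F)=\sum_{R\text{ a factor of }F}K^{\dim R},\qquad Z(A)=\{x:\langle x,c_F\rangle\le b(A)-b(F)\text{ for all }F\}.$$
The use of exponential weights follows Devadoss [De]. Since $K\ge2$, we have $0\le b(F)\le K^{\dim F}$.

**Theorem 3.** *$Z(A)$ is a cosmohedron over $A$. Its faces factor as follows.*

(a) *If $A=R_1\times\dots\times R_k$, then $Z(A)_\Phi=Z(R_1)_{\Phi_1}\times\dots\times Z(R_k)_{\Phi_k}$.*

(b) *For each proper face $F$ there is a polytope $L(A,F)\subset E_F^\perp$ such that*
$$Z(A)_\Phi=L(A,F)+Z(F-c_F)_{\Phi\setminus\{A\}}$$
*whenever $F$ is the second largest member of $\Phi$. The second summand lies in $E_F$.*

(c) *The face poset of $L(A,F)$ is anti-isomorphic to the poset of Matryoshkas of $A$ with smallest member $F$.*

*Proof.* Since $c_F\in\operatorname{relint}F$, the vectors $\rho_F=c_F$ span the fan over a barycentric subdivision of $\partial A$. We apply Lemma 2 with $h_F=b(A)-b(F)$.

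For a flag $\Psi=(F_0,\dots,F_d)$, put $n_k=c_{F_{k-1}}-c_{F_k}$. This is a nonzero vector in $E_{F_k}\cap E_{F_{k-1}}^\perp$. The $n_k$ are therefore mutually orthogonal, and $c_{F_j}=\sum_{k>j}n_k$. It follows that
$$v(\Psi)=\sum_{k=1}^d\big(b(F_k)-b(F_{k-1})\big)\frac{n_k}{\|n_k\|^2}.\tag{3}$$
Let $\Psi'$ differ from $\Psi$ in dimension $j$. There are three cases.

*Case 1: $j=0$.* The vectors $n_1,n_1'$ point in opposite directions, so $v(\Psi')-v(\Psi)$ is a positive multiple of $n_1'$. Since $\langle n_1',c_{F_0'}\rangle=\|n_1'\|^2$, the defect is positive.

In the other two cases, write $G\subset F,F'\subset H$ for the faces of dimensions $j-1$, $j$ and $j+1$.

*Case 2: a commutation.* There are orthogonal decompositions
$$H=H_1\times H_2,\quad F=G_1\times H_2,\quad F'=H_1\times G_2,\quad G=G_1\times G_2.$$
Centres and the function $b$ are additive over orthogonal products. So passing from $\Psi$ to $\Psi'$ merely exchanges terms $j$ and $j+1$ of (3), and the defect is zero.

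*Case 3: $F,F'$ come from the same factor of $H$, of dimension $r$.* Work in the plane $E_H\cap E_G^\perp$. Put $p=c_G-c_H=n_j+n_{j+1}$ and $e=p/\|p\|$. Let $e'$ be a unit vector in this plane orthogonal to $e$.

The vector $e'$ is orthogonal to every $c_{F_i}$ with $i\ne j$, so it is normal to the wall between the two chambers. We may therefore choose its sign so that $\langle e',c_F\rangle>0>\langle e',c_{F'}\rangle$.

Let $\vartheta\in(0,\pi/2)$ be the angle between $p$ and $n_{j+1}$. Then
$$\frac{n_{j+1}}{\|n_{j+1}\|^2}=\frac{e+\tan\vartheta\,e'}{\|p\|},\qquad \frac{n_j}{\|n_j\|^2}=\frac{e-\cot\vartheta\,e'}{\|p\|}.$$
So terms $j$ and $j+1$ of (3) sum to $\big((b(H)-b(G))e+\lambda e'\big)/\|p\|$, where
$$\lambda=(b(H)-b(F))\tan\vartheta-(b(F)-b(G))\cot\vartheta.$$
The other factors of $H$ cancel in both differences. Hence $b(H)-b(F)\ge K^r-K^{r-1}$ and $b(F)-b(G)\le K^{r-1}$. By (2) we have $K\sin^2\vartheta>1$, that is, $(K-1)\tan\vartheta>\cot\vartheta$. Therefore $\lambda>0$.

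The same calculation applies to $\Psi'$, with $-e'$ in place of $e'$ and some $\lambda'>0$. Thus $v(\Psi')-v(\Psi)=-(\lambda+\lambda')e'/\|p\|$, and the defect is positive.

Lemma 2 now shows that $Z(A)$ is a cosmohedron over $A$.

For (a), formula (3) gives $v(\Psi)=\sum_i v(\Psi_i)$, and the flags $\Psi_i\supseteq\Phi_i$ can be chosen independently.

For (b), split (3) at $F$. The terms with $k\le\dim F$ give the vertex of $Z(F-c_F)$ belonging to the lower part of the flag. The remaining terms lie in $E_F^\perp$ and depend only on the upper part. Let $L(A,F)$ be the convex hull of these upper sums. The two parts of the flag can be chosen independently, which proves (b).

In particular, $Z(A)_{\{F,A\}}=L(A,F)+Z(F-c_F)$. On this face, the inequalities indexed by $G\subsetneq F$ become the defining inequalities of the second summand. So the faces $L'+Z(F-c_F)$, with $L'$ a face of $L(A,F)$, are exactly those whose tight set contains $F$ but no proper face of $F$. This proves (c). ∎

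## 4. Proof of Theorem A

We show that the secondary polytope of an inscribed polygon, suitably translated, is perfectly centred for the form (1). For $x\in\mathbb R^N$ and a function $f$, write $x(f)=\sum x_if(p_i)$.

We first check the definition of $\omega_Q$. The angles $\gamma_{ij}$ of $Q$ sum to $\pi$. If $0\in\operatorname{int}Q$, all are acute, so $m(Q)>0$ and $\omega_Q$ is positive at every vertex of $Q$. If $0\notin Q$, one angle is obtuse. Then $m(Q)<0$, by strict superadditivity of the tangent on $(0,\pi/2)$.

The vector $\tan\gamma_{ij}\,(p_i+p_j)$ is $p_j-p_i$ rotated by $-\pi/2$. Summing over the sides gives
$$\omega_Q(\ell)=\ell(0)\quad\text{for every affine function }\ell.\tag{4}$$
This is also clear when a side is a diameter. In particular, $c_S\in E_P$.

**Lemma 4.** *The form (1) is positive definite on $E_P$ and is unchanged by isometries of the circle. For a subdivision $S$, the spaces $E_Q$ with $Q\in S$ are orthogonal to one another and to $c_S$.*

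*Proof.* For $x\in E_Q$, put
$$f_x(\theta)=-\tfrac12\sum_i x_i\sin|\theta-\theta_i|,\qquad 0\le\theta\le2\pi,$$
so that $\langle x,y\rangle=y(f_x)$. Since $\sum x_ip_i=0$, this function vanishes near $0$ and $2\pi$. It is thus a continuous function on the circle. On each closed arc between consecutive vertices of $Q$, it is the restriction of a linear function on the plane. As distributions,
$$f_x''+f_x=-\sum_i x_i\delta_{\theta_i}.$$
In particular, $\int f_x=-\sum x_i=0$.

Put $\hat x(k)=\sum_j x_je^{-\mathrm ik\theta_j}$, which vanishes for $|k|\le1$. Taking Fourier series gives
$$\langle x,y\rangle=\frac1{2\pi}\sum_{|k|\ge2}\frac{\hat x(k)\overline{\hat y(k)}}{k^2-1}.$$
This proves the first assertion. (It is the classical Fourier argument for Wirtinger's inequality.)

Now let $Q\in S$ and $x\in E_Q$. The vertices of any other cell $R$ lie on a single closed arc of $Q$, where $f_x$ is linear. Hence $E_R\perp x$, and $\omega_R(f_x)=0$ by (4).

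It remains to show that $\omega_R(f_x)=0$ for $R=Q$ and for $R=P$. In both cases $f_x$ is linear on every arc of $R$. If a side of $R$ is a diameter, the values of $f_x$ at its ends are opposite, and we are done. Otherwise, the integral of $f_x$ over the arc $ij$ is $\tan\gamma_{ij}\,(f_x(p_i)+f_x(p_j))$. Summing over the arcs gives $2m(R)\,\omega_R(f_x)=\int f_x=0$. ∎

We use the following standard facts [GKZ, Chapter 7]. The secondary polytope $\Sigma(Q)$ is the convex hull of the vectors
$$\sum_{t\in T}|t|\sum_{p_i\in t}e_i,$$
where $T$ runs over the triangulations of $Q$. It is an associahedron with direction space $E_Q$. The face of a subdivision $S$ is $\sum_{R\in S}\Sigma(R)$. The facet of a diagonal $C$ minimizes $x\mapsto x(\max(\ell,0))$, where $\ell$ is a nonzero affine function vanishing on $C$.

Put $\sigma_Q=\sum\frac12\sin(2\gamma_{ij})(e_i+e_j)$, summing over the sides of $Q$. Reversing a side replaces $\gamma$ by $\pi-\gamma$. So $\sigma_Q$ is additive over subdivisions. For the same reason, $m(Q)$ and $m(Q)\omega_Q$ are additive when no diameter occurs.

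For a triangle $t$, equation (4) says that $\omega_t$ is the vector of barycentric coordinates of $0$. The entry of $|t|\omega_t$ at the vertex opposite $ij$ is therefore the signed area $\frac12\sin2\gamma_{ij}$. Hence $|t|\sum_{p_i\in t}e_i=\sigma_t+|t|\omega_t$, and
$$A_Q:=\Sigma(Q)-\sigma_Q-|Q|\omega_Q=\operatorname{conv}_T\Big\{\sum_{t\in T}|t|\omega_t-|Q|\omega_Q\Big\}\subset E_Q.$$
The face of $A_P$ indexed by $S$ is
$$F_S=c_S+\sum_{Q\in S}A_Q.\tag{5}$$

**Lemma 5.** *For every inscribed polygon $Q$, we have $0\in\operatorname{relint}A_Q$.*

*Proof.* This is trivial for a triangle. Otherwise let a diagonal $C$ split $Q$ into $Q_1$ and $Q_2$. Choose the labels, and an affine function $\ell$ vanishing on $C$, so that $\ell>0$ inside $Q_1$ and $\ell(0)\le0$. Put $g=\max(\ell,0)$.

By (4) and (5), the facet inequality of $C$ is $x(g)\ge D$, where
$$D=|Q_1|\,\ell(0)-|Q|\,\omega_Q(g).$$
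We must show that $D<0$.

If $0\in\operatorname{int}Q$, then $\omega_Q(g)>0$. If $0\in\partial Q$, then $\omega_Q(g)\ge0$ and $\ell(0)<0$. In both cases $D<0$.

Suppose $0\notin Q$. The vertices $q_0,\dots,q_k$ then lie, in order, on an open semicircle. We have $C=q_rq_s$ and $Q_1=q_r\cdots q_s$ for some $r<s$, and $\ell(0)<0$. The function $\mu=-m$ is positive and additive on subpolygons of $Q$. Additivity of $m\omega$ and (4) give $\omega_Q(g)=\ell(0)\mu(Q_1)/\mu(Q)$. Thus
$$D=\ell(0)\,\mu(Q_1)\Big(\frac{|Q_1|}{\mu(Q_1)}-\frac{|Q|}{\mu(Q)}\Big).$$
It suffices to prove that $|Q_1|/\mu(Q_1)>|Q_2|/\mu(Q_2)$.

Consider a triangle $t$ on the semicircle whose two short sides subtend arcs $2\alpha$ and $2\alpha'$. Then
$$|t|=2\sin\alpha\sin\alpha'\sin(\alpha+\alpha'),\qquad \mu(t)=\tan\alpha\tan\alpha'\tan(\alpha+\alpha'),$$
so
$$|t|/\mu(t)=2\cos\alpha\cos\alpha'\cos(\alpha+\alpha').$$
Let $2\gamma<\pi$ be the arc subtended by $C$.

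- Every triangle in $Q_1$ has $\alpha+\alpha'\le\gamma$. Since $\cos\alpha\cos\alpha'>\cos(\alpha+\alpha')$, its ratio exceeds $2\cos^2\gamma$.
- Triangulate $Q_2$ by starting from $C$ and adding the vertices $q_{s+1},\dots,q_k,q_{r-1},\dots,q_0$ in turn. Each triangle has a short side with $\alpha\ge\gamma$, so its ratio is less than $2\cos^2\gamma$.

Summing over triangles gives $|Q_1|/\mu(Q_1)>2\cos^2\gamma>|Q_2|/\mu(Q_2)$. ∎

**Lemma 6.** *$A_P$ is perfectly centred. The centre of $F_S$ is $c_S$, and its orthogonal factors are the $A_Q$ for the non-triangular cells $Q$ of $S$.*

*Proof.* By Lemma 4 and (5), the projection of $0$ onto $\operatorname{aff}F_S$ is $c_S$, and $F_S-c_S$ is the orthogonal product of the $A_Q$. By Lemma 5, $c_S\in\operatorname{relint}F_S$.

An associahedron is not a nontrivial product. Indeed, facets from different factors always meet, whereas the crossing graph of the diagonals of a polygon is connected. ∎

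*Proof of Theorem A.* Take $K>K(A_P)$. Lemma 6 gives $\operatorname{Cos}(Q)=Z(A_Q)$ for every subpolygon $Q$. Part 1 follows from Theorem 3.

Put $L(Q,S)=L(A_Q,F_S)$. By Theorem 3(c), its faces correspond to the Matryoshkas of $Q$ whose minimal polygons are the cells of $S$. These are the bracketings of the dual tree of $S$, so $L(Q,S)$ is its bracket associahedron.

Applying Theorem 3(b) and 3(a) alternately gives the formula in part 2. Each step is an orthogonal decomposition, so the summands are mutually orthogonal.

Finally, a symmetry of $P$ permutes the coordinates, preserves (1) by Lemma 4, and permutes the defining inequalities. This gives part 3. ∎

## 5. Nestohedra and simple polytopes

Let $\mathcal B$ be a building set on $V$ with $V\in\mathcal B$. We recall some standard facts [Po, Ze].

A nested set $S\ni V$ is a rooted tree under inclusion. For $J\in S$, the *block* $\lambda_S(J)$ is $J$ minus the union of its children. The blocks partition $V$, and they are singletons when $S$ is maximal. A member of $\mathcal B$ contained in the union of the children of $J$ lies in one child. The indicator vectors of nested sets span a complete simplicial fan in $\mathbb R^V/\mathbb R\mathbf 1$, the inner normal fan of the nestohedron. The face of $S$ is a product of nestohedra, one for each block. This is the standard factorization structure.

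Adding a member to $S$ splits one node of its tree. Hence, exactly as for polygons, the recursion in Section 2 identifies a Matryoshka with a nested set together with a bracketing of its tree. The members of the Matryoshka are obtained by contracting disjoint brackets. For graphical building sets, these objects index the faces of graph cosmohedra [GL]. For the complete graph they are the bracketed ordered partitions of [Ka].

Put $z(I)=2^{|I|}-1$ and $x(I)=\sum_{i\in I}x_i$. Following the pattern of [De], define
$$A_{\mathcal B}=\{x\in\mathbb R^V:\ x(V)=z(V),\ \ x(I)\ge z(I)\text{ for }I\in\mathcal B\}.$$
Use the standard inner product. Take the constant point of the hyperplane $x(V)=z(V)$ as the origin.

**Proposition 7.** *$A_{\mathcal B}$ is a perfectly centred nestohedron, and its orthogonal factorization structure is the standard one. Hence Theorem 3 applies to it.*

*Proof.* For $J\in S$, put
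$$u_S(J)=\frac{z(J)-\sum_{I\text{ a child of }J}z(I)}{|\lambda_S(J)|}.$$
Let $c_S$ be the vector equal to $u_S(J)$ on the block $\lambda_S(J)$. It is the projection of the origin onto the affine space $\{x(J)=z(J):J\in S\}$.

Write $k=|\lambda_S(J)|$. Since $n\mapsto2^n-1$ is superadditive,
$$z(J)\ \ge\ u_S(J)\ \ge\ \frac{2^{|J|}-2^{|J|-k}}k\ \ge\ 2^{|J|-k}.\tag{6}$$

Let $T$ be a maximal nested set and $I\in\mathcal B\setminus T$. Let $J$ be the smallest member of $T$ containing $I$. Then $I$ contains the singleton $\lambda_T(J)$. All coordinates of $c_T$ are positive, so (6) gives $c_T(I)\ge2^{|J|-1}>z(I)$. Thus $A_{\mathcal B}$ has the nested fan as its normal fan.

The facets of the face $F_S$ correspond to the nested sets $S'=S\cup\{I\}$ with $I\notin S$. If $J$ is the parent of $I$ in $S'$, then $I$ is the union of part of $\lambda_S(J)$ and some children of $J$ in $S$. On $\operatorname{aff}F_S$, its inequality therefore involves only the block $\lambda_S(J)$. So $F_S$ is an orthogonal product over the blocks.

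In a block $\lambda$ of size at least two, every singleton indexes a facet of the corresponding nestohedron. The normals $e_i-\mathbf 1_\lambda/|\lambda|$ span its direction space and are pairwise non-orthogonal. The factor therefore does not split further.

Finally, a child $I$ of $J$ has $|I|\le|J|-k$. Applying (6) to $S'$ gives
$$u_{S'}(J)\ge2^{|I|}>z(I)\ge u_{S'}(I).$$
The number $u_S(J)$ is an average of $u_{S'}(J)$ and $u_{S'}(I)$ with positive weights. Therefore
$$c_S(I)-z(I)=|\lambda_{S'}(I)|\,\big(u_S(J)-u_{S'}(I)\big)>0.$$
So $c_S\in\operatorname{relint}F_S$. ∎

If only the face poset is required, no metric hypothesis is needed.

**Proposition 8.** *Let $Y$ be a simple polytope with facet inequalities $X_i=y_i-\langle x,g_i\rangle\ge0$ and any factorization structure. Let $I(F)$ index the facets containing $F$, and put $b(F)=\sum_R3^{\dim R}$, summed over the factors of $F$. For all sufficiently small $\varepsilon>0$, the inequalities*
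$$\sum_{i\in I(F)}X_i\ \ge\ \varepsilon\,\big(b(F)-b(Y)\big)$$
*define a cosmohedron over $Y$.*

*Proof.* The vectors $\rho_F=\sum_{i\in I(F)}g_i$ span the barycentric subdivision of the normal fan of $Y$. We check the hypothesis of Lemma 2.

At $\varepsilon=0$, the point $v(\Psi)$ is the vertex of $Y$ in $\Psi$. So a wall that changes this vertex has positive defect at $\varepsilon=0$, and hence for small $\varepsilon$.

At any other wall, with faces $G\subset F,F'\subset H$, simplicity gives $\rho_F+\rho_{F'}=\rho_G+\rho_H$. The defect is therefore
$$\varepsilon\,\big(b(G)+b(H)-b(F)-b(F')\big).$$
For a commutation it is zero, by heredity. If $F,F'$ come from the same factor, of dimension $r$, it is at least $\varepsilon(3^r-2\cdot3^{r-1})>0$. ∎

In particular, this applies to acyclonestohedra, whose faces are products of the acyclonestohedra of minors [MPP, FGK]. Theorem B is now proved.

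## 6. All realizations of the original fan

Label the vertices of $P$ by $0,\dots,N-1$, with $N\geq4$, and fix numbers $a_{rs}>0$. The associahedron of [ABHY] is $\{X_C\ge0\text{ for all diagonals }C\}$ inside the affine space
$$X_{r,s}+X_{r+1,s+1}-X_{r,s+1}-X_{r+1,s}=a_{rs}\qquad(0\le r,\ \ r+2\le s\le N-2).$$
Here $X=0$ on the sides of $P$. For a quadrilateral $Q=ijkl$ with $i<j<k<l$, summing these equations gives
$$X_{ik}+X_{jl}-X_{il}-X_{jk}=a(Q):=\sum_{i\le r<j,\ k\le s<l}a_{rs}.\tag{7}$$

The *cosmohedral fan* of [AAFV] is obtained from the barycentric fan in the proof of Proposition 8 by merging chambers across commutations. Indeed, the cone of a maximal Matryoshka is the union of the chambers given by the linear extensions of its containment poset.

For a real function $B$ on subpolygons, put
$$\eta(S)=\sum_{Q\in S}B(Q)-B(P),\qquad Z_B=\Big\{X:\ \sum_{C\in S}X_C\ge\eta(S)\text{ for all }S\Big\}.$$
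In this notation, [AAFV] obtains the cosmohedral fan when $B$ is strictly convex and $\max|B|<\frac1{24}\min a_{rs}$.

**Theorem C.**

1. *Every polytope in this affine space with the cosmohedral normal fan is some $Z_B$. The polytope $Z_B$ has this fan if and only if the following two conditions hold.*

   (i) *Whenever a subpolygon is subdivided into three cells $Q_1,Q_2,Q_3$, with $Q_2$ in the middle,*
   $$B(Q_1\cup Q_2\cup Q_3)+B(Q_2)>B(Q_1\cup Q_2)+B(Q_2\cup Q_3).$$

   (ii) *For each quadrilateral $Q=ijkl$, with $U_Q$ the subdivision by those of $il,jk$ that are diagonals,*
   $$a(Q)+\eta(U_Q)>B(ijk)+B(ikl)+B(ijl)+B(jkl)-2B(Q).$$

   *Modulo translation, these polytopes form a cone of dimension $2^N-N^2+1$.*

2. *Condition (i) together with $\max|B|<\frac1{10}\min a_{rs}$ is sufficient. For $N\ge8$, the constant $\frac1{10}$ is optimal. Under the normalization $B(P)=0$, both statements hold with $\frac19$.*

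3. *For $N\ge6$, no polytope with this normal fan has all its facet factorizations induced by affine isomorphisms.*

*Proof.* **Parametrization.** Take a polytope with the cosmohedral fan, and let $\eta(S)$ be the minimum of $\sum_{C\in S}X_C$ on it. Commutations have defect zero. So $\eta(S\cup\{C\})-\eta(S)$ does not change when we remove from $S$ a diagonal that is not a side of the cell $Q$ cut by $C$. This difference is therefore a function $\delta(Q,C)$.

Summing these increments defines $\delta(Q,S)$ for each subdivision $S$ of $Q$, independently of the order of the cuts. This function is additive under refinement of cells.

Put $\kappa(ijkl)=\delta(ijkl,ik)-\delta(ijkl,jl)$. Going around the five triangulations of a pentagon $i<j<k<l<n$ gives
$$\kappa(jkln)-\kappa(ikln)+\kappa(ijln)-\kappa(ijkn)+\kappa(ijkl)=0.$$
So $\kappa$ is a 3-cocycle on the simplex with vertices $0,\dots,N-1$, and hence a coboundary. That is, there is a function $B$ on triangles with
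$$\kappa(ijkl)=B(ijk)+B(ikl)-B(ijl)-B(jkl).$$
The quantity $B(Q):=\sum_{t\in T}B(t)-\delta(Q,T)$ is then unchanged by flips, so it is independent of the triangulation $T$ of $Q$. Additivity gives $\eta(S)=\sum_{Q\in S}B(Q)-B(P)$. Thus the polytope is $Z_B$.

**Inequalities.** If $Z_B$ has the cosmohedral fan, every nontrivial $S$ defines a facet, so the $\eta(S)$ are its support values. Together with Lemma 2, this shows that $Z_B$ has the cosmohedral fan exactly when all non-commutations have positive defect.

A flag is an ordering of the diagonals of a triangulation. At its point $v(\Psi)$ we have $X_C=\delta(R,C)$, where $R$ is the cell that $C$ cuts when it is inserted.

The defects for exchanging two consecutive cuts of the same cell are positive exactly when (i) holds. Condition (i) also says that $\delta(R,C)$ strictly decreases when $R$ is enlarged.

Each remaining wall flips the last diagonal, inside some quadrilateral $Q=ijkl$. By (7), its defect is
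$$a(Q)+X_{il}+X_{jk}-\delta(Q,ik)-\delta(Q,jl).\tag{8}$$
Move the diagonals of $U_Q$ to the front of the ordering, keeping their relative order. This can only enlarge the cells they cut. So, given (i), the minimum of $X_{il}+X_{jk}$ over these flags is $\eta(U_Q)$. Positivity of all the defects (8) is therefore condition (ii). This proves the criterion in part 1.

**The constant.** Condition (ii) contains at most ten values of $B$, counted with multiplicity, one of which is $B(P)$. This proves sufficiency in part 2.

For sharpness, take $N\ge8$, all $a_{rs}=1$, and $Q=(0,1,4,5)$. Then $a(Q)=1$, and $U_Q$ has three cells, none of them a triangle. Let $B=\tau>0$ on triangles and on $P$, and $B=-\tau$ on all other subpolygons. Condition (ii) reads $1>10\tau$.

This $B$ is a convex function of the number of vertices. An arbitrarily small strictly convex perturbation satisfies (i), and it still violates (ii) when $\tau>1/10$. Taking $B(P)=0$ instead gives the condition $1>9\tau$.

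**Dimension.** There are $2^N-1-N-\binom N2$ subpolygons. The kernel of $B\mapsto\eta$ consists of the functions that are additive over subdivisions. These correspond to the 2-cocycles of the simplex, which form a space of dimension $\binom{N-1}2$. Conditions (i) and (ii) define an open set, which is nonempty by part 2. Subtracting the kernel and the $N-3$ translations leaves $2^N-N^2+1$.

**Failure of factorization.** We extend the trapezoid example of [AAFV]. Let $Q=(0,2,4,N-1)$, and insert diagonals in this order:

- $(4,N-1)$, if it is a diagonal;
- $(0,2)$ and $(2,4)$, in either order;
- a fixed triangulation of the cells other than $Q$;
- either diagonal of $Q$.

The four resulting vertices lie on the facet of the subdivision cut out by the sides of $Q$. In its factorization, they form the product of an edge of the bracket associahedron with the cosmohedron of $Q$. An affine factorization would make this quadrilateral a parallelogram.

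Along each of its two flip edges, $X_{2,N-1}$ changes by the amount (8). By (i), the value of $X_{2,4}$ depends on the order of $(0,2)$ and $(2,4)$. All other terms of (8) are the same for both orders. So the two flip edges are not translates of each other, and the quadrilateral is not a parallelogram. ∎
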